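\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\intr}[2]{\overline{#1,#2}}
\newcommand{\ii}[1]{\mathrm{I}\{#1\}}

\begin{document}

\title[Multiply monotone functions and the dual cones]{An exact expansion of generalized multiply monotone functions and a short proof of the dual cone theorem}
\author{Claude}
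\date{Autonomous unpublished manuscript}

\begin{abstract}
For integers $1\le k\le n+1$, let $\F_+^{k:n}$ be the cone of functions on an interval $I\subseteq\R$ whose generalized derivatives of orders $k-1,\dots,n$ are nondecreasing. Pinelis described the dual cone, for every interval and all positive, locally bounded Borel gauge functions, by means of a truncated Taylor expansion and a passage to the limit. A short proof of his theorem, in its full generality, is given here. Integrating the derivatives of high order from the left endpoint of $I$, and those of low order from a point of $I$, yields an exact expansion. Apart from a polynomial of degree $<k$, its terms have a common sign at each point, and the theorem follows by one application of Tonelli's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Many comparisons of random variables take the form
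\[
\E f(X)\ge\E f(Y)\quad\text{for all } f\in\F,
\]
where $\F$ is a convex cone of test functions. Such a comparison says that the pair of distributions of $X$ and $Y$ lies in the cone dual to $\F$. A good description of the dual cone reduces it to a small, explicit family of test functions.

Write $\intr ij$ for the set of integers $m$ with $i\le m\le j$. Throughout, $k$ and $n$ are integers with $1\le k\le n+1$, and $I$ is an interval with endpoints $-\infty\le a<b\le\infty$. We consider the cone $\F_+^{k:n}$ of functions $f$ on $I$ such that $f^{(j)}$ is nondecreasing for all $j\in\intr{k-1}n$. The derivatives may be the usual ones or, more generally, those defined by positive \emph{gauge} functions $w_0,\dots,w_n$; see Section~\ref{gauged}.

For a bounded interval and gauges that are smooth on its closure, the dual cone was found by Karlin and Novikoff \cite{KN} and Ziegler \cite{Z}; see also \cite[page~407]{KS}. In that setting one can expand $f$ at $a$ and integrate term by term. When $a=-\infty$, the expansion may diverge, even for the usual derivatives.

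Pinelis \cite[Theorems~5.3 and~5.5]{P} settled the general case: it is enough to test certain generalized polynomials and the generalized truncated powers. He expands $f^{(k)}$ at $a$, cuts off the remainder at a point $y$, lifts the result to an approximation $g_y$ of $f$, and controls the limit as $y\downarrow a$ by polynomial bounds that depend on the parity of $k$. We know of no other proof in this generality.

The cutoff and the limit can both be avoided. For example, let $I=\R$ and $k\le n$, with the usual derivatives. Then every $f\in\F_+^{k:n}$ satisfies
\begin{equation}\label{eq:intro}
f(x)=\sum_{i=0}^{k-1}f^{(i)}(0)\frac{x^i}{i!}+f^{(k)}(-\infty)\frac{x^k}{k!}+\int_\R K_t(x)\,\dd f^{(n)}(t),
\end{equation}
where $K_t(x)$ is $(x-t)_+^n/n!$ minus its Taylor polynomial of degree $\le k-1$ at $x=0$. Two measures with the same moments of orders $<k$ are ordered on $K_t$ exactly as they are on $(\cdot-t)_+^n$. Moreover, $x^kK_t(x)\ge0$ for all $t$ and $x$, so that \eqref{eq:intro} may be integrated term by term. This is the whole argument, and it works for any interval and any gauges.

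The ingredients have precedents. Prescribing different derivatives at different points is Abel--Gontscharoff interpolation \cite{D}. Its two-point case gives the focal boundary conditions of oscillation theory, whose Green's functions have constant sign; cf.\ \cite{El}. Subtracting a Taylor polynomial from a kernel to make a mixture converge is the device of the L\'evy--Khintchine formula; cf.\ \cite[Chapter~3]{SSV}. For $k=n+1$ and the usual derivatives, our expansion is essentially Rajba's representation of $n$-convex functions \cite[Theorem~2.10]{R}, and the corresponding comparison of probability distributions is the criterion for the $s$-convex order; see \cite[Theorem~3.2]{DLS} and \cite[Theorem~4.2]{MS}. The general setting, the test functions, and the use of the data $f^{(j)}(z)$ for $j<k$ and $f^{(j)}(a+)$ for $j\ge k$ are from \cite{P}. No result of these works is used in our proofs.

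Section~\ref{gauged} contains the definitions. The expansion is proved in Section~\ref{expansion}, and the theorem on the dual cone in Section~\ref{dual}. In Section~\ref{appls} we specialize to the usual derivatives and recover the approximation theorem of \cite{P} as well.

\section{Gauged derivatives, polynomials, and cones}\label{gauged}

Let $w_0,\dots,w_n\colon I\to(0,\infty)$ be Borel functions that are bounded on compact subsets of $I$. Let $\RC$ be the set of real functions on $I$ that are right-continuous on $I\setminus\{b\}$ and, if $b\in I$, left-continuous at $b$. As usual, $\int_y^x=-\int_x^y$, and $\ii{\cdot}$ is the indicator.

Let $\Sm^0$ be the set of Borel functions $f\colon I\to\R$, and put $f^{(0)}:=f/w_0$. For $m\in\intr1n$, let $\Sm^m$ be the set of $f\in\Sm^0$ for which there are $f^{(1)},\dots,f^{(m)}\in\RC$ with
\begin{equation}\label{eq:der}
f^{(j)}(x)=f^{(j)}(y)+\int_y^xf^{(j+1)}(u)\,w_{j+1}(u)\,\dd u
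\end{equation}
for all $x,y\in I$ and $j\in\intr0{m-1}$. These derivatives are unique, because a function in $\RC$ is determined by its values almost everywhere. Define
\begin{align*}
\F_+^{k:n}&:=\{f\in\Sm^n\colon f^{(j)}\text{ is nondecreasing for all }j\in\intr{k-1}n\,\},\\
\PP^{\le m}&:=\{p\in\Sm^m\colon p^{(m)}\text{ is constant}\},\qquad
\PP_+^{k:n}:=\PP^{\le n}\cap\F_+^{k:n}.
\end{align*}
The linear space $\PP^{\le k-1}$ is contained in $\PP_+^{k:n}$. By \eqref{eq:der}, for $f\in\Sm^n$ and $j\in\intr1n$, the function $f^{(j-1)}$ is nondecreasing if and only if $f^{(j)}\ge0$.

For $t\in I$, the generalized truncated power is $p_t^+:=w_0u_{t,0}$, where
\[
u_{t,n}(x):=\ii{t\le x},\qquad u_{t,j}(x):=\int_t^xu_{t,j+1}(v)\,w_{j+1}(v)\,\dd v\quad(j\in\intr0{n-1}).
\]
Each $u_{t,j}$ is nonnegative and nondecreasing, and vanishes to the left of $t$. For $t\in(a,b)$ we have $(p_t^+)^{(j)}=u_{t,j}$, and so $p_t^+\in\F_+^{k:n}$.

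\section{Exact expansion of functions in \texorpdfstring{$\F_+^{k:n}$}{F}}\label{expansion}

\subsection{Iterated integration from two points}

Fix any $z\in I$. Put $z_j:=z$ for $j<k$ and $z_j:=a$ for $j\ge k$, and let
\[
(V_jg)(x):=\int_{z_j}^xg(u)\,w_{j+1}(u)\,\dd u\qquad(j\in\intr0{n-1}).
\]
An empty product of these operators is the identity.

For $j\in\intr kn$, the successive integrals in $V_k\cdots V_{j-1}1$ are nonnegative. The first of them to take an infinite value, if any, diverges at $a$; then it and all later ones are infinite on $I\setminus\{a\}$. Let $F_{k,n}$ be the set of $j\in\intr kn$ for which $V_k\cdots V_{j-1}1$ is finite, and define
\[
\pi_j:=w_0\,V_0\cdots V_{j-1}1\qquad\text{for }j\in J:=\intr0{k-1}\cup F_{k,n}.
\]
Then $\pi_j^{(i)}=V_i\cdots V_{j-1}1$ for $i\le j$, and $\pi_j^{(i)}=0$ for $i>j$. In particular, $\pi_j^{(i)}\ge0$ for $i\ge k$. Hence
\begin{equation}\label{eq:pi in}
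\pi_j\in\PP^{\le k-1}\ \text{ for }j<k,\qquad \pi_j\in\PP_+^{k:n}\ \text{ for }j\in F_{k,n}.
\end{equation}

For $t\in(a,b)$, define
\[
e_t(x):=\ii{t\le x}-\ii{t\le z_n},\qquad K_t:=w_0\,V_0\cdots V_{n-1}e_t .
\]
All the integrals here are finite, since each integrand that is integrated from $a$ vanishes to the left of $t$. By induction, they are Borel in $(t,x)$.

\begin{lemma}\label{lem:sign}
Each function $V_i\cdots V_{n-1}e_t$ keeps one sign on each side of $z$, and these two signs do not depend on $t$. If $g=K_t$, or $g=\pi_j$ with $j\in F_{k,n}$, then $g(x)\ge0$ for $x\ge z$ and $(-1)^kg(x)\ge0$ for $x<z$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
For $i\ge k$, the operator $V_i$ preserves nonnegativity. For $i<k$, it preserves the sign to the right of $z$ and reverses it to the left of $z$. If $k\le n$, we start from $1$ or from $e_t\ge0$, and there are $k$ reversals. If $k=n+1$, then $F_{k,n}$ is empty and there are $k-1$ reversals, but $e_t$ itself is $\ge0$ to the right of $z$ and $\le0$ to the left.
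\end{proof}

\subsection{The expansion}

For $f\in\F_+^{k:n}$, put
\[
c_j:=f^{(j)}(z)\ \text{ for }j\in\intr0{k-1},\qquad c_j:=f^{(j)}(a+)\ \text{ for }j\in\intr kn.
\]
For $j\ge k$ the function $f^{(j)}$ is nonnegative and nondecreasing, so that $c_j\in[0,\infty)$. Let $\mu$ be the Lebesgue--Stieltjes measure of $f^{(n)}$ on $(a,b)$. From now on, any term with a zero coefficient $c_j$ is understood to be omitted.

\begin{theorem}\label{th:expansion}
Let $f\in\F_+^{k:n}$ and $f^{(n)}\in\RC$; the latter is automatic if $n\ge1$. Then, pointwise on $I$,
\begin{equation}\label{eq:expansion}
f=\sum_{j\in J}c_j\pi_j+\int K_t\,\mu(\dd t).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:expansion}]
In \eqref{eq:der}, take $y=z$ if $j<k$, and let $y\downarrow a$ if $j\ge k$. Together with the definition of $\mu$, this gives
\[
f^{(j)}=c_j+V_jf^{(j+1)}\quad(j\in\intr0{n-1}),\qquad f^{(n)}=c_n+\int e_t\,\mu(\dd t).
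\]
Substituting each of these equalities into the preceding one, we get, for $i=n,n-1,\dots,0$,
\begin{equation}\label{eq:step}
f^{(i)}=\sum_{j=i}^nc_j\,V_i\cdots V_{j-1}1+\int V_i\cdots V_{n-1}e_t\;\mu(\dd t).
\end{equation}
Indeed, while $i\ge k$, all terms are nonnegative. So $V_i$ may be applied termwise, and every resulting term is finite because $f^{(i)}$ is. In particular, $c_j=0$ for $j\in\intr kn\setminus F_{k,n}$. When $i<k$, the operator $V_i$ integrates over a compact interval on one side of $z$. There $f^{(i+1)}$ and the terms of the finite sum are bounded, so $V_i$ may again be applied termwise. In both cases $V_i$ passes under $\int\mu(\dd t)$ by Tonelli's theorem, since the integrand has one sign (Lemma~\ref{lem:sign}). Now take $i=0$ in \eqref{eq:step} and multiply by $w_0$.
\end{proof}

For $f=p_t^+$ with $t\in(a,b)$, the measure $\mu$ is the unit mass at $t$, and $c_j=0$ for $j\ge k$. Thus \eqref{eq:expansion} gives
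\begin{equation}\label{eq:K}
K_t=p_t^+-\sum_{i=0}^{k-1}u_{t,i}(z)\,\pi_i .
\end{equation}

\section{The dual cone}\label{dual}

In this section, measures are nonnegative Borel measures on $I$, not necessarily finite. The integral $\nu(f):=\nu(f_+)-\nu(f_-)$ \emph{exists} if at least one of its two terms is finite. A condition imposed on $\nu(f)$ includes its existence.

\subsection{Comparison of two measures}

\begin{theorem}\label{th:compar}
Suppose that measures $\nu_1$ and $\nu_2$ satisfy
\begin{enumerate}
\item[\textup{(i$'$)}] $\nu_1(\pi_i)=\nu_2(\pi_i)\in\R$ for all $i\in\intr0{k-1}$;
\item[\textup{(ii$'$)}] $\nu_1(\pi_j)\ge\nu_2(\pi_j)$ for all $j\in F_{k,n}$;
\item[\textup{(iii)}] $\nu_1(p_t^+)\ge\nu_2(p_t^+)$ for all $t\in I$.
\end{enumerate}
Then $\nu_1(f)\ge\nu_2(f)$ for every $f\in\F_+^{k:n}$ for which both integrals exist.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:compar}]
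Both measures are $\sigma$-finite, since they integrate $\pi_0=w_0>0$. Let $n\ge1$, and put
\[
g:=f-\sum_{i=0}^{k-1}c_i\pi_i=\sum_{j\in F_{k,n}}c_j\pi_j+\int K_t\,\mu(\dd t).
\]
By (i$'$), the integrals $\nu_1(g)$ and $\nu_2(g)$ exist, and it suffices to compare them. By Lemma~\ref{lem:sign}, there is no cancellation on the right-hand side at any point of $I$. Therefore
\[
g_\pm=\sum_{j\in F_{k,n}}c_j(\pi_j)_\pm+\int(K_t)_\pm\,\mu(\dd t).
\]
Integrate these two identities with respect to $\nu\in\{\nu_1,\nu_2\}$, using Tonelli's theorem. At least one of the two results is finite, so we may subtract:
\begin{equation}\label{eq:nu g}
\nu(g)=\sum_{j\in F_{k,n}}c_j\,\nu(\pi_j)+\int\nu(K_t)\,\mu(\dd t).
\end{equation}
By \eqref{eq:K}, (i$'$), and (iii), we have $\nu_1(K_t)\ge\nu_2(K_t)$ for all $t\in(a,b)$. With (ii$'$), this shows that every term in \eqref{eq:nu g} is at least as large for $\nu_1$ as for $\nu_2$, as required.

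If $n=0$, then $\varphi:=f/w_0$ is an arbitrary nondecreasing function, possibly not in $\RC$, and the standard argument for first-order dominance applies. The finite measures $\dd\rho_m:=w_0\,\dd\nu_m$ ($m=1,2$) have equal masses. By (iii), $\rho_1(A)\ge\rho_2(A)$ for the sets $A=I\cap[t,\infty)$ with $t\in I$. Passing to increasing unions, we get the same for $A=\{\varphi>s\}$ and $A=\{\varphi\ge s\}$. Since
\[
\nu_m(f_+)=\int_0^\infty\rho_m\{\varphi>s\}\,\dd s,\qquad
\nu_m(f_-)=\int_0^\infty\big(\rho_m(I)-\rho_m\{\varphi\ge-s\}\big)\,\dd s,
\]
it follows that $\nu_1(f_+)\ge\nu_2(f_+)$ and $\nu_1(f_-)\le\nu_2(f_-)$.
\end{proof}

\subsection{Description of the dual cone}

As in \cite{P}, let $\G$ be any set of functions with
\begin{equation}\label{eq:G}
\PP_+^{k:n}\cup\{p_t^+\colon t\in I\}\subseteq\G\subseteq\F_+^{k:n}.
\end{equation}
A measure $\nu$ is \emph{admissible} if $\nu(f)>-\infty$ for all $f\in\G$. The dual cone $\hat\G$ consists of the pairs $(\nu_1,\nu_2)$ of admissible measures such that $\nu_1(f)\ge\nu_2(f)$ for all $f\in\G$.

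\begin{theorem}[{Pinelis \cite[Theorems~5.3 and~5.5]{P}}]\label{th:dual}
For admissible measures $\nu_1$ and $\nu_2$, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $(\nu_1,\nu_2)\in\hat\G$.
\item Condition \textup{(iii)} holds, together with
\begin{enumerate}
\item[\textup{(i)}] $\nu_1(p)=\nu_2(p)\in\R$ for all $p\in\PP^{\le k-1}$;
\item[\textup{(ii)}] $\nu_1(p)\ge\nu_2(p)$ for all $p\in\PP_+^{k:n}$.
\end{enumerate}
\item Conditions \textup{(i$'$)}, \textup{(ii$'$)}, and \textup{(iii)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:dual}]
Statement (A) implies (B) by \eqref{eq:G}; for (i), note that $\G$ contains both $p$ and $-p$. Statement (B) implies (C) by \eqref{eq:pi in}. Statement (C) implies (A) by Theorem~\ref{th:compar}.
\end{proof}

\subsection{Relations with the original statement and proof}

In the notation of \cite{P}, our $p_t^+$ is $p^+_{t;0,n}$, and our $\pi_j$ is $p_{z;0,j}$ for $j<k$ and $p_{a,z;0:k:j}$ for $j\ge k$. The set $F_{k,n}$ is $\{j\in\intr kn\colon p_{a;k,j}<\infty\}$, the first of the expressions given for it there. Theorem~5.5 of \cite{P} allows the polynomials in (i$'$) to be based at a point other than $z$. This changes nothing: by \eqref{eq:expansion}, the functions $\pi_0,\dots,\pi_{k-1}$ span $\PP^{\le k-1}$ for every choice of $z$, so that (i$'$) is always equivalent to (i).

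The proof in \cite{P} rests on a comparison principle and an interpolation property (Propositions~2.4 and~3.1), the differentiation of truncated powers and their mixtures (Lemmas~3.4, 4.1, and~4.5), polynomial bounds (Proposition~4.3), the expansion of $f^{(k)}$ (Lemma~4.4), and the approximation by $g_y$ (Theorem~4.6). Of these, only the expansion of $f^{(k)}$ has a place in our proof, as the case $i=k$ of \eqref{eq:step}. Continuing the same induction down to $i=0$, with the signs recorded in Lemma~\ref{lem:sign}, replaces the rest.

Theorem~\ref{th:compar} also involves neither $\G$ nor admissibility. This is convenient when $k=n+1$ is odd and $a\notin I$. In that case, by \cite[Proposition~5.2]{P}, the measures admissible for all of $\F_+^{k:n}$ must vanish near $a$.

\section{Illustrations and applications}\label{appls}

\subsection{Unit gauges}

Let $w_0=\dots=w_n=1$ and $n\ge1$. Then $p_t^+(x)=(x-t)_+^n/n!$, and $\pi_j(x)=(x-z)^j/j!$ for $j\le k\wedge n$.

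If $a>-\infty$, then $F_{k,n}=\intr kn$, and $\pi_j(x)$ differs from $(x-a)^j/j!$ by a polynomial of degree $<k$. This gives the classical conditions. If $a=-\infty$ and $k\le n$, then $F_{k,n}=\{k\}$. For $I=\R$ and $z=0$, formula \eqref{eq:expansion} then becomes \eqref{eq:intro}. Theorem~\ref{th:compar} yields the following; cf.\ \cite[Corollary~5.8]{P}.

\begin{corollary}\label{cor:prob}
Let $w_0=\dots=w_n=1$, $a=-\infty$, and $k\le n$. Let $X$ and $Y$ be random variables with values in $I$ such that $\E X^i=\E Y^i\in\R$ for $i\in\intr1{k-1}$, $\E X^k\ge\E Y^k$, and $\E(X-t)_+^n\ge\E(Y-t)_+^n$ for $t\in I$. Then $\E f(X)\ge\E f(Y)$ for all $f\in\F_+^{k:n}$ for which both expectations exist.
\end{corollary}

\begin{remark}
In general, the two parts of $K_t$ in \eqref{eq:K} cannot be integrated separately. Adapting the example in \cite[Remark~4.7]{P}, take $I=\R$, $k=n=1$, and $z=0$. Let $f(x)=-\sqrt{1-x}$ for $x\le0$ and $f(x)=x/2-1$ for $x>0$. Then $\mu$ has density $\frac14(1-t)^{-3/2}\,\ii{t<0}$, so that $\int(x-t)_+\,\mu(\dd t)=\infty$ for every $x$. However, $\mu$ is finite, and $K_t(x)=(x-t)_+-(-t)_+$ is bounded by $|x|$ in absolute value.
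\end{remark}

\subsection{Monotone approximation}

Let the gauges be arbitrary again. The approximation theorem \cite[Theorem~4.6]{P}, which was not needed above, also follows from \eqref{eq:expansion}.

\begin{corollary}\label{cor:approx}
Let $f$ be as in Theorem~\ref{th:expansion}, let $a<y\le z<b$, and put
\[
g_y:=\sum_{j\in J}c_j\pi_j+\int_{[y,b)}K_t\,\mu(\dd t).
\]
Then $g_y=P_y+\int_{[y,b)}p_t^+\,\mu(\dd t)$ for some $P_y\in\PP_+^{k:n}$. As $y\downarrow a$, the function $f-g_y$ decreases to $0$ on $I\cap[z,\infty)$, and $(-1)^k(f-g_y)$ decreases to $0$ on $I\cap(-\infty,z]$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
For $t\in[y,b)$ we have $0\le u_{t,i}(x)\le u_{y,i}(x)\,\ii{t\le x}$. Hence $\int_{[y,b)}u_{t,i}(x)\,\mu(\dd t)<\infty$ for all $i\in\intr0n$ and $x\in I$. So \eqref{eq:K} may be integrated over $[y,b)$ term by term, which gives the first assertion with
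\[
P_y=\sum_{j\in J}c_j\pi_j-\sum_{i=0}^{k-1}\pi_i\int_{[y,b)}u_{t,i}(z)\,\mu(\dd t).
\]
This function is in $\PP_+^{k:n}$ by \eqref{eq:pi in}. Next, $f-g_y=\int_{(a,y)}K_t\,\mu(\dd t)$. The second assertion therefore follows from Lemma~\ref{lem:sign}, the equality $K_t(z)=0$, and dominated convergence.
\end{proof}

By Tonelli's theorem, the mixture $\int_{[y,b)}p_t^+\,\mu(\dd t)$ has the derivatives $\int_{[y,b)}u_{t,i}\,\mu(\dd t)$. It follows that $g_y^{(i)}(z)=f^{(i)}(z)$ for $i<k$, and so $g_y$ is exactly the approximation constructed in \cite{P}.

\end{document}
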